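\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\newcommand{\Dmon}{\Delta_{\mathrm{mon}}}

\title[Properly coloured Hamiltonian cycles via flows]{A short proof of the asymptotic Bollob\'as--Erd\H{o}s conjecture on properly coloured Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an edge-coloured complete graph $K_n^c$, write $\Dmon(K_n^c)$ for the largest degree in any one colour.
A conjecture of Bollob\'as and Erd\H{o}s from 1976 asserts that $\Dmon(K_n^c)<\lfloor n/2\rfloor$ forces a Hamiltonian cycle whose consecutive edges have different colours.
Lo proved that $\Dmon(K_n^c)\le(1/2-\eps)n$ is enough when $\eps>0$ is fixed and $n$ is large.
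We give a short proof of this theorem, based on the integrality of maximum flows.
The proof shows that $\Dmon(K_n^c)\le n/2-30\sqrt n\ln n$ is already enough for large~$n$.
\end{abstract}

\maketitle

\section{Introduction}

An edge-coloured graph is \emph{properly coloured} if the edges at each vertex have distinct colours.
We write $K_n^c$ for the complete graph of order $n$ equipped with an edge-colouring~$c$, and $\Dmon(K_n^c)$ for the largest number of edges in a monochromatic star of~$K_n^c$.

Answering a question of Daykin~\cite{Daykin}, Bollob\'as and Erd\H{o}s~\cite{BE} and Chen and Daykin~\cite{CD} found a properly coloured Hamiltonian cycle whenever $\Dmon(K_n^c)$ is less than $n/69$ and $n/17$, respectively.
The first of these papers also predicted the optimal bound.

\begin{conj}[Bollob\'as and Erd\H{o}s~\cite{BE}]\label{conj}
Every $K_n^c$ satisfying $\Dmon(K_n^c)<\lfloor n/2\rfloor$ has a properly coloured Hamiltonian cycle.
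\end{conj}

The constant was raised to $1/7$ by Shearer~\cite{Shearer} and to $1-1/\sqrt2-o(1)$ by Alon and Gutin~\cite{AG}.
Lo then settled the conjecture asymptotically.

\begin{thm}[Lo~\cite{Lo}]\label{thm:Lo}
Let $\eps>0$ and let $n$ be sufficiently large in terms of~$\eps$.
If $\Dmon(K_n^c)\le(1/2-\eps)n$, then $K_n^c$ has a properly coloured Hamiltonian cycle.
\end{thm}

Lo's proof uses the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and most of its work lies in two lemmas.
One is a connecting lemma, proved by an iterated counting argument, which links many short absorbing paths into a cycle.
The other, proved by sequences of chord rotations, gives a properly coloured \emph{$2$-factor} (a spanning union of vertex-disjoint cycles) on the remaining vertices.
The following theorem turns this $2$-factor into a path, which is then absorbed.

\begin{thm}[Bang-Jensen, Gutin and Yeo~\cite{BGY}]\label{thm:BGY}
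An edge-coloured complete graph with a properly coloured $2$-factor has a properly coloured Hamiltonian path.
\end{thm}

Recently Behague, Di Braccio, Granet and Lo~\cite{BDGL} obtained a second proof of Theorem~\ref{thm:Lo}, as a special case of a result on incompatibility systems in graphs of large minimum degree.
Their argument combines a connecting lemma, an absorbing lemma and a covering lemma based on random matchings.
We treat only edge-coloured complete graphs, and give a short proof of the following strengthening of Theorem~\ref{thm:Lo}.

\begin{thm}\label{thm:main}
Let $n$ be sufficiently large.
If $\Dmon(K_n^c)\le n/2-30\sqrt n\ln n$, then $K_n^c$ has a properly coloured Hamiltonian cycle.
\end{thm}

Since $30\sqrt n\ln n=o(n)$, Theorem~\ref{thm:Lo} follows at once.

We keep Lo's absorbing paths and his use of Theorem~\ref{thm:BGY}, but replace both the connecting lemma and the rotations by one observation.
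In a \emph{bipartite} graph, a properly coloured subgraph with prescribed degrees is an integral flow.
It therefore suffices to find a fractional solution, and we can write one down explicitly.
To apply this, we choose $t=O(\ln n)$ absorbing paths and divide the other vertices at random into $t$ balanced bipartite blocks.
A flow covers the $i$th block by some cycles and a path leading from the $i$th absorbing path to the next.
The result is a properly coloured $2$-factor in which one cycle contains every absorbing path.
The other cycles are merged into a path, and this path is absorbed.

Section~\ref{sec:notation} fixes notation and states the three classical facts that we use without proof.
The absorbing paths are chosen in Section~\ref{sec:absorb}.
Section~\ref{sec:factor} contains the flow argument and, for completeness, a proof of Theorem~\ref{thm:BGY}.
These are combined in Section~\ref{sec:proof}.

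\section{Notation and standard tools}\label{sec:notation}

The colour of an edge $xy$ is written $c(xy)$.
A \emph{colour at $v$} is the colour of some edge incident with~$v$.
Each path has a specified first and last vertex, and its \emph{order} is its number of vertices.

\begin{prp}[Integral flow theorem, see~\cite{FF}]\label{prp:flow}
A finite network with integer capacities has a maximum flow that takes an integer value on every arc.
\end{prp}

\begin{prp}[R\'edei~\cite{Redei}]\label{prp:redei}
A finite digraph in which every two vertices are joined by at least one arc has a directed Hamiltonian path.
\end{prp}

\begin{prp}[Hoeffding~\cite{Hoeffding}]\label{prp:hoeffding}
Let $T$ be a subset of a finite set~$V$, and let $S$ be a uniformly random subset of $V$ of size $m\ge1$.
Then, for all $\lambda>0$,
\[
\mathbb P\left(\frac{|S\cap T|}{m}\ge\frac{|T|}{|V|}+\lambda\right)\le e^{-2\lambda^2m}.
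\]
\end{prp}

\section{Absorbing paths}\label{sec:absorb}

We first find a few short paths whose presence in a cycle allows it to absorb any properly coloured path.

\begin{lma}[Absorbing lemma]\label{lma:absorb}
Let $n\ge2$ and $t=\lceil64\ln n\rceil$, and suppose that $\Dmon(K_n^c)\le n/2-4t$.
Then $K_n^c$ has vertex-disjoint properly coloured paths $Z_1,\dots,Z_t$ of order~$4$ with the following property.
If a properly coloured cycle $C$ contains every $Z_i$ as a subpath, and $P$ is a properly coloured path of order at least~$2$ that is vertex-disjoint from~$C$, then some properly coloured cycle has vertex set $V(C)\cup V(P)$.
\end{lma}

The next definition is essentially that of~\cite{Lo}.

\begin{dfn}
A \emph{type} is a tuple $(x,a;y,b)$, where $x$ and $y$ are vertices, $a$ is a colour at~$x$ and $b$ is a colour at~$y$.
A path $z_1z_2z_3z_4$ \emph{absorbs} this type if
\begin{itemize}
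\item[\rm(i)] $z_2\ne x$ and $c(z_2x)\ne a$;
\item[\rm(ii)] $z_3\ne y$ and $c(z_3y)\ne b$;
\item[\rm(iii)] $c(z_1z_2)\ne c(z_2x)$;
\item[\rm(iv)] $c(z_3z_4)\ne c(z_3y)$.
\end{itemize}
\end{dfn}

\begin{proof}[Proof of Lemma~\ref{lma:absorb}]
We construct $Z_1,\dots,Z_t$ in turn, one vertex at a time.
At every stage the set $R$ of unused vertices satisfies
\begin{align}\label{eqn:R}
|R|\ge n-4t\ge2\Dmon(K_n^c)+2.
\end{align}
To construct $Z_i=z_1z_2z_3z_4$, choose $z_2$ and then $z_3$ uniformly at random from the unused vertices.
By~\eqref{eqn:R}, the edges from $z_2$ to $R$ have at least three colours.
Fix two of these edges whose colours differ from each other and from $c(z_2z_3)$, and toss a fair coin to decide which of them is~$z_2z_1$.
Then choose the edge $z_3z_4$ in the same way.
The path $Z_i$ is always properly coloured.

Fix a type $(x,a;y,b)$ and condition on $Z_1,\dots,Z_{i-1}$.
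Each of (i)--(iv) holds with probability at least $1/2$, given the preceding ones.
For (i) and (ii) this follows from~\eqref{eqn:R}, as at most $\Dmon(K_n^c)+1$ vertices are unsuitable.
For (iii) and (iv), at most one outcome of the relevant coin is unsuitable.
Thus $Z_i$ absorbs the type with conditional probability at least $1/16$, and the probability that none of $Z_1,\dots,Z_t$ does so is at most
\[
(15/16)^t\le e^{-t/16}\le n^{-4}.
\]
There are fewer than $n^4$ types, so we can fix an outcome in which every type is absorbed by some~$Z_i$.

Now let $C$ and $P$ be as in the statement.
Suppose that $P$ runs from $x$ to~$y$, and that its first and last edges have colours $a$ and~$b$.
Take $Z_i=z_1z_2z_3z_4$ absorbing $(x,a;y,b)$, and replace the edge $z_2z_3$ of $C$ by the path $z_2Pz_3$.
Conditions (i)--(iv) say that the new cycle is properly coloured at $x$, $y$, $z_2$ and~$z_3$, and no other vertex is affected.
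\end{proof}

\section{Properly coloured $2$-factors}\label{sec:factor}

Call a set $S\subseteq V(K_n^c)$ \emph{good} if no vertex of $K_n^c$ sends more than $|S|/2-2$ edges of any one colour to~$S$.
The following lemma joins two given vertices and covers two good sets at the same time.

\begin{lma}\label{lma:flow}
Let $U$ and $W$ be disjoint good sets of the same size.
Let $x$ and $y$ be distinct vertices outside $U\cup W$, and let $a$ and $b$ be colours.
Then $K_n^c$ has a properly coloured subgraph $G$ with vertex set $U\cup W\cup\{x,y\}$ such that
\begin{itemize}
\item[\rm(i)] one component of $G$ is a path from $x$ to~$y$, and all others are cycles;
\item[\rm(ii)] the edge of $G$ at $x$ does not have colour~$a$, and the edge of $G$ at $y$ does not have colour~$b$.
\end{itemize}
\end{lma}

The proof combines two familiar devices.
We split each vertex according to colours, as in reductions of properly coloured factors to matchings (see, for example,~\cite{CFKOPY}), and we round a fractional solution using a flow, as in the proof of Baranyai's theorem~\cite{Baranyai}.
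Without $x$ and~$y$, the fractional solution would give weight $2/|U|$ to every edge between $U$ and~$W$.
Only a small adjustment is needed to include them.

\begin{proof}[Proof of Lemma~\ref{lma:flow}]
Put $m=|U|=|W|$.
As $U$ and $W$ are good, the sets
\[
A=\{u\in U:c(xu)\ne a\}\qquad\text{and}\qquad B=\{w\in W:c(yw)\ne b\}
\]
have size at least $m/2$.
Let $H$ consist of all edges between $U$ and~$W$, between $x$ and~$A$, and between $y$ and~$B$.
It is bipartite, with classes $X=U\cup\{y\}$ and $Y=W\cup\{x\}$.
Set $g(x)=g(y)=1$ and $g(v)=2$ for $v\in U\cup W$.
It suffices to find a properly coloured subgraph of $H$ in which every $v\in V(H)$ has degree~$g(v)$.

Let $p(u)=1/|A|$ for $u\in A$ and $p(u)=0$ for $u\in U\setminus A$.
Likewise, let $q(w)=1/|B|$ for $w\in B$ and $q(w)=0$ for $w\in W\setminus B$.
Give the edges of $H$ the weights
\[
f(xu)=p(u),\qquad f(yw)=q(w),\qquad f(uw)=\frac{(2-p(u))(2-q(w))}{2m-1},
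\]
where $u\in U$ and $w\in W$.
Since $\sum_{u\in U}(2-p(u))=\sum_{w\in W}(2-q(w))=2m-1$, we have
\begin{align}\label{eqn:degree}
\sum_{e\ni v}f(e)=g(v)\qquad\text{for all }v\in V(H).
\end{align}
Every weight lies between $0$ and $4/(2m-1)$.
By goodness, each vertex $v$ meets at most $(m/2-2)+1$ edges of $H$ of any colour~$\alpha$, so
\begin{align}\label{eqn:colour}
\sum_{e\ni v,\ c(e)=\alpha}f(e)\le\left(\frac m2-1\right)\frac4{2m-1}<1.
\end{align}

Form a network with a source $s$, a sink $s'$, a node for each $v\in V(H)$, and a node $v_\alpha$ for each $v\in V(H)$ and each colour $\alpha$ at~$v$.
Its arcs are those of the directed paths
\begin{align}\label{eqn:route}
s\to u\to u_\alpha\to w_\alpha\to w\to s',
\end{align}
one path for each edge $uw$ of $H$, where $u\in X$, $w\in Y$ and $\alpha=c(uw)$.
An arc lying on several of these paths is included only once.
The arcs $s\to u$ and $w\to s'$ have capacities $g(u)$ and $g(w)$, and all other arcs have capacity~$1$.

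For every edge $uw$ of~$H$, send $f(uw)$ units along~\eqref{eqn:route}.
By \eqref{eqn:degree} and~\eqref{eqn:colour}, this is a feasible flow that saturates every arc at $s$ and at~$s'$.
By Proposition~\ref{prp:flow}, some integral flow also saturates these arcs.
Let $G$ consist of the edges $uw$ whose arc $u_\alpha\to w_\alpha$ carries one unit of this integral flow.
By flow conservation, each $v$ has degree $g(v)$ in~$G$.
The arc between $v$ and $v_\alpha$ has capacity~$1$, so at most one edge of $G$ at $v$ has colour~$\alpha$.
Hence $G$ is properly coloured.
\end{proof}

We close this section with a proof of the theorem of Bang-Jensen, Gutin and Yeo, for which we claim no novelty.

\begin{proof}[Proof of Theorem~\ref{thm:BGY}]
Take a properly coloured $2$-factor with as few cycles as possible.
For distinct cycles $C$ and $D$ of it, write $C\to D$ if, for every $v\in V(C)$ and each edge $vv'$ of $C$ at~$v$, some $w\in V(D)$ satisfies $c(vw)\ne c(vv')$.

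Suppose that neither $C\to D$ nor $D\to C$.
Then $C$ has an edge $vv'$ such that all edges from $v$ to $D$ have colour $c(vv')$, and $D$ has an edge $ww'$ such that all edges from $w$ to $C$ have colour $c(ww')$.
Both colours equal $c(vw)$, so $vv'$, $ww'$, $vw'$ and $wv'$ all have the same colour.
Replacing the first two edges by the last two merges $C$ and $D$ into one properly coloured cycle, contrary to minimality.

By Proposition~\ref{prp:redei}, the cycles can therefore be ordered so that $C_1\to C_2\to\dots\to C_k$.
Start with the path obtained by deleting an edge from~$C_1$.
Suppose that $i<k$ and that we have a properly coloured path with vertex set $V(C_1)\cup\dots\cup V(C_i)$, ending at $v$ with an edge $v'v$ of~$C_i$.
Choose $w\in V(C_{i+1})$ with $c(vw)\ne c(v'v)$.
At least one of the two edges of $C_{i+1}$ at $w$ has a colour other than $c(vw)$.
Extend the path by $vw$, and continue through all vertices of $C_{i+1}$ in the direction of that edge.
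The new path is properly coloured and ends with an edge of~$C_{i+1}$.
After $k-1$ such steps it is Hamiltonian.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\eps=30(\ln n)/\sqrt n$ and $t=\lceil64\ln n\rceil$.
As $n$ is large, $\Dmon(K_n^c)\le(1/2-\eps)n\le n/2-4t$.
Take $Z_1,\dots,Z_t$ from Lemma~\ref{lma:absorb} and set $P_i=Z_i$ for all~$i$.
If $n$ is odd, extend $P_t$ by one unused vertex, keeping it properly coloured; this is possible because $n-4t>\Dmon(K_n^c)$.
The set $V'$ of vertices outside $P_1,\dots,P_t$ now has even size $n'\ge n-4t-1$.

Choose integers $m_1,\dots,m_t$, as equal as possible, with sum $n'/2$.
Each is at least $n/(130\ln n)$.
Take a uniformly random partition of $V'$ into sets $U_1,W_1,\dots,U_t,W_t$ with $|U_i|=|W_i|=m_i$.
Fix one part~$S$, of size $m$ say, a vertex $v$ of $K_n^c$ and a colour $\alpha$ at~$v$.
Let $T$ be the set of vertices of $V'$ joined to $v$ in colour~$\alpha$.
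Then
\[
\frac{|T|}{n'}+\frac2m\le\frac12-\eps+O\left(\frac{\ln n}{n}\right)\le\frac12-\frac\eps2,
\]
so Proposition~\ref{prp:hoeffding} with $\lambda=\eps/2$ gives
\[
\mathbb P\bigl(|S\cap T|>m/2-2\bigr)\le e^{-\eps^2m/2}\le n^{-900/260}<n^{-3}.
\]
There are at most $2tn^2<n^3$ choices of the part, the vertex and the colour.
Hence we can fix a partition in which every part is good.

For each $i$, apply Lemma~\ref{lma:flow} to $U_i$ and~$W_i$ to obtain a graph~$G_i$.
Here $x$ is the last vertex of $P_i$ and $a$ is the colour of its last edge, while $y$ is the first vertex of $P_{i+1}$ and $b$ is the colour of its first edge, with $P_{t+1}=P_1$.
The union of all the $P_i$ and $G_i$ is a properly coloured $2$-factor of~$K_n^c$, and the paths of $G_1,\dots,G_t$ link $P_1,\dots,P_t$ into a single cycle~$C$ of it.

If $C$ is Hamiltonian, we are done.
Otherwise the other cycles form a properly coloured $2$-factor of the complete graph on $V(K_n^c)\setminus V(C)$, and Theorem~\ref{thm:BGY} gives a properly coloured path $P$ with this vertex set.
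Since $C$ contains every~$Z_i$, Lemma~\ref{lma:absorb} yields a properly coloured cycle on $V(C)\cup V(P)=V(K_n^c)$.
\qed

\end{document}
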